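\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normcb}[1]{\lVert#1\rVert_{\mathrm{cb}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Bool}{Bool}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stabilization and Similarity for Operator Modules}
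\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kasparov's stabilization theorem and the Brown--Green--Rieffel theorem
for nonselfadjoint operator algebras and for dual operator algebras,
with isomorphisms arbitrarily close to complete isometries.
The same argument extends the similarity theorem for nests
to all completely distributive commutative subspace lattices.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Hilbert $C^*$-modules rests on the stabilization theorem
of G.~G.~Kasparov, \cite{Kas}, by which every countably generated module is a
summand of the standard one. Its counterpart for algebras is the theorem of
L.~G.~Brown, P.~Green and M.~A.~Rieffel, \cite{BGR}: Morita equivalent
$\sigma$-unital $C^*$-algebras are stably isomorphic.
Unbounded $KK$-theory requires this machinery for operator spaces,
since domains of derivations are nonselfadjoint operator algebras
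(\cite{Mes}, \cite{KL}).
H.~Schlieter and W.~Werner extend the regular operators to operator spaces in \cite{SW}.
The Hilbert $C^*$-modules themselves are extended by the rigged modules of
D.~P.~Blecher, \cite{Ble}, and the corresponding Morita theory is due to
Blecher, P.~S.~Muhly and V.~I.~Paulsen, \cite{BMP}.
Weak$^*$ versions were developed by Blecher and U.~Kashyap (\cite{BK1}, \cite{BK2}).

The two basic theorems have not been available in this generality.
Their isometric forms are false, and isometric stable isomorphism turned out to be
a strictly finer relation than Morita equivalence (\cite{BMP}, \cite{EP}, \cite{El2}).
Stabilization and stable isomorphism are obtained in \cite{Ble} and \cite{BMP}
under additional hypotheses, which provide a bounded frame for the module.
B.~Mesland makes stabilization part of the definition of the modules in \cite{Mes}.
For Hilbert $C^*$-modules in the presence of a derivation there is a differentiable
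absorption theorem of J.~Kaad, \cite{Kaad}.

In this article, we show that no additional hypothesis is needed.
Every countably generated rigged module is absorbed by the standard module
(Theorem~\ref{thStab}). Morita equivalent operator algebras with countable approximate
identities are stably isomorphic (Theorem~\ref{thMorita}).
In both cases the isomorphism and its inverse have completely bounded norm at most
$1+\eps$, and both results also hold for separably acting dual operator algebras.
It follows that the $C_0$-left multipliers of \cite{SW} on such a module reduce
to those on the standard module, and that connections always exist.

As an application we classify completely distributive commutative subspace lattices
up to similarity: a lattice isomorphism is implemented by a similarity if and only if
it preserves dimension (Theorem~\ref{thSim}).
For nests this is the similarity theorem of K.~R.~Davidson, \cite{Dav1},
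which builds on the work of N.~T.~Andersen, \cite{And}, and D.~R.~Larson, \cite{Lar}.
We use none of these results and so obtain a short new proof of them.
For completely distributive lattices, the closest work we know is that of Davidson
and D.~R.~Pitts on approximate unitary equivalence, \cite{DP};
we are not aware of an earlier proof of the similarity statement.
Our argument avoids the distance formula, which fails for general commutative lattices
(\cite{DPo}). A connection between similarity of nests and Morita equivalence
appears already in \cite{BK1} and \cite{El1}.

All results come from Theorem~\ref{thFact}, which turns approximate factorizations
of the identity into an exact one. Its ingredients have precedents.
Holomorphic functions with almost real values are a classical tool in peak
interpolation, and they play a central role in the work of Blecher and C.~J.~Read
on positivity in operator algebras, \cite{BR}.
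Decomposing the identity along an approximate identity goes back to W.~Arveson's proof of
Voiculescu's theorem, \cite{Arv}. The final absorption step is the Eilenberg swindle,
as in \cite{Ble}.

\section{Preliminaries}

General references are \cite{Lan} for Hilbert $C^*$-modules and \cite{BLM} for
operator spaces and operator algebras.

\subsection{Hilbert $C^*$-modules}

Let $E$, $F$ be Hilbert $C^*$-modules over the same $C^*$-algebra.
We write $\BB(E,F)$ for the adjointable operators,
$F^\infty$ for the direct sum of countably many copies of $F$,
and $\abs{\zeta}^2:=\langle\zeta,\zeta\rangle$.
Compactness is meant in the sense of Hilbert $C^*$-modules,
and strong convergence means pointwise norm convergence.

Let $e\in\BB(F)$ be a contraction. Expanding the inner products gives
\begin{equation}\label{eqStrong}
\abs{(1-e)\zeta}^2,\ \abs{(1-e^*)\zeta}^2\ \le\ 2\operatorname{Re}\langle\zeta,(1-e)\zeta\rangle .
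\end{equation}
So if contractions $e_n$ converge strongly to $1$, then so do the $e_n^*$.
On a Hilbert space, weak convergence to $1$ suffices for both conclusions.

We need von Neumann's inequality for rows and columns, a consequence of the
dilation theorem of Sz.-Nagy (\cite{Pau}).
If $f$, $g$ are holomorphic near the closed unit disc and
$\abs{f}^2+\abs{g}^2\le C$ on the unit circle, then
\begin{equation}\label{eqvN}
f(e)^*f(e)+g(e)^*g(e)\le C\quad\text{and}\quad f(e)f(e)^*+g(e)g(e)^*\le C .
\end{equation}

\begin{definition}
An invertible $S\in\BB(E,F)$ is called \emph{$\eps$-unitary} if $\norm{S^{-1}-S^*}\le\eps$.
\end{definition}

If $vu=1$ and $\norm{u-v^*}\le\eps$, then $\norm{u}^2\le1+\eps\norm{u}$, and likewise for $v$.
Hence $\norm{u},\norm{v}\le1+\eps$. This applies to an $\eps$-unitary and its inverse.
The inverse of an $\eps$-unitary is $\eps$-unitary. The identity
\[ (ST)^{-1}-(ST)^*=(T^{-1}-T^*)S^{-1}+T^*(S^{-1}-S^*) \]
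shows that, for $\eps\le1$, a product of two $\eps$-unitaries is $4\eps$-unitary.
It also shows that compactness of $S^{-1}-S^*$ is preserved under products.

\subsection{Rigged modules}\label{secRigged}

Denote by $L(H)$ the bounded operators on a Hilbert space $H$.
Let $p$ and $q$ be the projections of $K\oplus H$ onto $K$ and $H$.

\begin{definition}
\begin{enumerate}[(i)]
\item A \emph{context} is a nondegenerate norm closed algebra of the form
\[ \cC=\begin{pmatrix}\cB&Y\\X&\cA\end{pmatrix}\subseteq L(K\oplus H) \]
which has a contractive approximate identity.
A \emph{dual context} is a weak$^*$ closed algebra of this form
which contains $1$, with $K$ and $H$ separable.
\item The right $\cA$-module $Y$ is \emph{rigged} if there are nets of contractive rows
$y_t\in M_{1,n_t}(Y)$ and contractive columns $x_t\in M_{n_t,1}(X)$
such that $(y_tx_t)$ is an approximate identity for $\cB$.
In a dual context we require $y_tx_t\to p$ weak$^*$ instead.
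\item The context is a \emph{Morita context} if, in addition, the same holds with the roles of
$(\cB,Y)$ and $(\cA,X)$ exchanged.
\end{enumerate}
\end{definition}

By passing to the linking algebra, every rigged module in the sense of \cite{Ble}
and every strong Morita equivalence in the sense of \cite{BMP}
is represented completely isometrically in this way.
Dual contexts describe the separably acting weak$^*$ rigged modules and
weak$^*$ Morita equivalences of \cite{BK2} and \cite{BK1}.

The \emph{standard module} $C_\infty(\cA)$ consists of the infinite columns over $\cA$
whose truncations converge in norm, and $C_\infty^w(\cA)$ of all bounded columns.
The sum $Y\oplus_c C_\infty(\cA)$ consists of the columns with one further entry from $Y$.
We call $Y$ \emph{countably generated} if $Y_0\cA$ spans a dense subspace of $Y$
for some countable $Y_0\subseteq Y$.

To treat both kinds of context at once, we define Hilbert $C^*$-modules $F$, $G$
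and an algebra $\cD\subseteq\BB(F\oplus G)$.
For a dual context put $F:=K$, $G:=H$ and $\cD:=\cC$.
Otherwise let $\fC$ be the $C^*$-algebra generated by $\cC$, and put
\[ F:=p\fC,\qquad G:=q\fC,\qquad
\cD:=\{m\in M(\fC)\,;\ m\cC\subseteq\cC,\ \cC m\subseteq\cC\}, \]
where $M(\fC)$ is the multiplier algebra.
The approximate identity of $\cC$ may be taken diagonal, and it is also an approximate
identity for $\fC$ (\cite[Section 2.1]{BLM}). So $\cB\fC$ spans a dense subspace of $F$.
In particular, $F$ is countably generated if $\cB$ has a countable approximate identity.

If $Y$ is rigged, then $y_tx_t\to1$ strongly on $F$; in the dual case this is \eqref{eqStrong}.
In the norm closed case $y_tx_tF$ lies in the submodule generated by $Y$.
So $F$ is also countably generated if $Y$ is rigged and countably generated.

An adjointable operator between countable direct sums of copies of $F$ and $G$
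is called \emph{admissible} if its matrix entries lie in $\cD$.
Products of admissible operators are admissible, because $\cD$ is strictly closed
(resp.\ weak$^*$ closed).

\subsection{Commutative subspace lattices}

A \emph{commutative subspace lattice} on a separable Hilbert space $H$
is a strongly closed lattice $\cL$ of commuting projections containing $0$ and $1$.
It is a complete lattice, and it is \emph{completely distributive}
if arbitrary meets distribute over arbitrary joins.
Nests and finite tensor products of nests are examples.
Let $\Alg\cL$ be the algebra of operators leaving the ranges of all $P\in\cL$ invariant, and set
\[ P_-:=\bigvee\{N\in\cL\,;\ N\not\ge P\}\qquad(P\in\cL). \]
Write $\eta\xi^*$ for the operator $\zeta\mapsto\eta\langle\xi,\zeta\rangle$.

\begin{theorem}[{\cite{LL}, \cite{HLM}, see \cite[Chapter 23]{Dav2}}]\label{thDense}
If $\cL$ is completely distributive, then the span $\mathcal R$ of the operators $\eta\xi^*$
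with $\eta\in PH$, $\xi\perp P_-H$ and $P\in\cL$ is weak$^*$ dense in $\Alg\cL$.
\end{theorem}

Since $\mathcal R$ consists of compact operators, its bidual is its weak$^*$ closure in $L(H)$.
By Goldstine's theorem and \eqref{eqStrong},
there is a sequence of contractions in $\mathcal R$ converging strongly to $1$.

Let $\Bool(\cL)$ be the Boolean algebra of projections generated algebraically by $\cL$.
Each of its elements is a finite orthogonal sum of \emph{intervals} $P_2-P_1$,
where $P_1\le P_2$ are in $\cL$.
A lattice isomorphism $\vartheta\colon\cL\to\cM$ preserves arbitrary joins, so
$\vartheta(P_-)=\vartheta(P)_-$.
It extends uniquely to an isomorphism $\Bool(\cL)\to\Bool(\cM)$, again denoted by $\vartheta$.

\section{Stabilization for operator modules}

We first prove a factorization theorem for Hilbert $C^*$-modules
and then apply it to rigged modules, Morita contexts and lattices.

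\subsection{Exact factorizations}

The point of the following result is that its coefficients are formed
without taking adjoints. They therefore stay inside any given operator algebra.

\begin{theorem}\label{thFact}
Let $F,G_1,G_2,\dots$ be Hilbert $C^*$-modules, with $F$ countably generated.
Let $x_n\in\BB(F,G_n)$ and $y_n\in\BB(G_n,F)$ be contractions such that
$e_n:=y_nx_n$ converges strongly to $1$, and let $\eps>0$.
Then there exist $n_1<n_2<\cdots$ and elements $a_k$, $b_k$ of the unital norm closed algebra
generated by the $e_n$ such that
\[ u\zeta:=(x_{n_k}b_k\zeta)_k\quad\text{and}\quad v(\zeta_k)_k:=\sum_k a_ky_{n_k}\zeta_k \]
define adjointable operators $u\colon F\to\bigoplus_kG_{n_k}$ and
$v\colon\bigoplus_kG_{n_k}\to F$ with
\[ vu=1\quad\text{and}\quad\norm{u-v^*}\le\eps . \]
If all $x_n$ and $y_n$ are compact, then $u-v^*$ is compact.
\end{theorem}

The next lemma uses a single approximate factorization and keeps an exact remainder.

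\begin{lemma}\label{lemStep}
Let $\delta>0$. There exist functions $c,s,t$, holomorphic near the closed unit disc,
with $c(1)=0$ and the following property.
If $x\in\BB(F,G)$ and $y\in\BB(G,F)$ are contractions and $e:=yx$, then
\[ U:=\begin{pmatrix}x\,s(e)\\c(e)\end{pmatrix}\quad\text{and}\quad
   V:=\begin{pmatrix}t(e)\,y&c(e)\end{pmatrix} \]
satisfy $VU=1$, $\norm{U^*U-1}\le\delta$ and $\norm{VV^*-1}\le\delta$.
If $x$ and $y$ are compact, so are $U^*U-1$ and $VV^*-1$.
\end{lemma}

\begin{proof}
For $0<r<1$ define
\[ \omega(z):=\frac{\pi}{2}\,\frac{\log(1-rz)}{\log(1-r)} . \]
Then $\omega(0)=0$ and $\omega(1)=\pi/2$. On the closed disc we have
$\abs{\operatorname{Im}\omega}\le\pi^2/(4\abs{\log(1-r)})$.
Choose $r$ so close to $1$ that $\cosh(2\operatorname{Im}\omega)\le1+\delta$ there. Put
\[ c:=\cos\omega,\qquad s:=\sin\omega,\qquad t(z):=s(z)/z . \]
The function $t$ is holomorphic because $s(0)=0$. We have $c(1)=0$ and $t(z)zs(z)+c(z)^2=1$,
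whence $VU=1$. On the unit circle,
\[ \abs{c}^2+\abs{t}^2=\abs{c}^2+\abs{s}^2=\cosh(2\operatorname{Im}\omega)\le1+\delta . \]
Since $x$ and $y$ are contractions, \eqref{eqvN} gives $U^*U\le1+\delta$ and $VV^*\le1+\delta$.
From $1=U^*V^*VU\le(1+\delta)U^*U$ we get $U^*U\ge1-\delta$, and likewise $VV^*\ge1-\delta$.
For the last assertion, note that $c(0)=1$, so $c(e)-1$ is compact when $e$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thFact}]
Choose $\delta_k>0$ with $C:=\prod_k(1+\delta_k)\le1+\eps^2/2$.
Let $c_k,s_k,t_k$ be the functions of Lemma~\ref{lemStep} for $\delta_k$,
and let $\gamma_1,\gamma_2,\dots$ generate $F$.
We choose $n_k$ inductively and define
\[ R_0:=R_0':=1,\qquad R_k:=c_k(e_{n_k})R_{k-1},\qquad R_k':=R_{k-1}'c_k(e_{n_k}). \]
Write $c_k(z)=h_k(z)(1-z)$. For fixed $k$, the operators $h_k(e_n)$ are uniformly bounded.
By \eqref{eqStrong}, both $c_k(e_n)$ and $c_k(e_n)^*$ therefore tend strongly to $0$ as $n\to\infty$.
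So we can take $n_k>n_{k-1}$ such that
\[ \norm{R_k\gamma_j}\le1/k\quad\text{and}\quad\norm{R_k'^*\gamma_j}\le1/k
   \qquad\text{for all } j\le k . \]
As $\norm{R_k}^2,\norm{R_k'}^2\le C$, it follows that $R_k\to0$ and $R_k'^*\to0$ strongly.

Set $b_k:=s_k(e_{n_k})R_{k-1}$ and $a_k:=R_{k-1}'t_k(e_{n_k})$.
Let $U_k$, $V_k$ be the operators of Lemma~\ref{lemStep} for $\delta_k$, $x_{n_k}$ and $y_{n_k}$.
For $\zeta\in F$ we have
\begin{equation}\label{eqTele}
\abs{x_{n_k}b_k\zeta}^2+\abs{R_k\zeta}^2=\abs{U_kR_{k-1}\zeta}^2\le(1+\delta_k)\abs{R_{k-1}\zeta}^2 .
\end{equation}
By induction on $l>m$,
\[ \sum_{k=m+1}^{l}\abs{x_{n_k}b_k\zeta}^2+\abs{R_l\zeta}^2
   \le\prod_{k=m+1}^{l}(1+\delta_k)\,\abs{R_m\zeta}^2\le C\abs{R_m\zeta}^2 . \]
Since $R_m\zeta\to0$, the sequence $u\zeta$ lies in $\bigoplus_kG_{n_k}$, and $\norm{u}^2\le C$.
The components of $u$ are adjointable. The evident adjoint on finitely supported sequences
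is bounded by $\norm{u}$, so $u$ is adjointable.
The same argument with $V_k^*$ and $R_k'^*$ shows that
$\zeta\mapsto(y_{n_k}^*a_k^*\zeta)_k$ is adjointable with norm at most $C^{1/2}$.
Its adjoint is $v$.

From $V_kU_k=1$ we obtain
\[ a_ky_{n_k}x_{n_k}b_k=R_{k-1}'R_{k-1}-R_k'R_k . \]
Summing over $k$ yields $vu=1$. Consequently
\begin{equation}\label{eqDiff}
(u-v^*)^*(u-v^*)=(u^*u-1)+(vv^*-1)\le2(C-1)\le\eps^2 .
\end{equation}

Finally, summing the equality in \eqref{eqTele} and its analogue for $v^*$ gives
\[ u^*u-1=\sum_kR_{k-1}^*(U_k^*U_k-1)R_{k-1},\qquad
   vv^*-1=\sum_kR_{k-1}'(V_kV_k^*-1)R_{k-1}'^* . \]
Both series converge in norm, since $\sum_k\delta_k<\infty$.
If all $x_n$ and $y_n$ are compact, then so are all terms,
and $u-v^*$ is compact by \eqref{eqDiff}.
\end{proof}

\subsection{The stabilization theorem}

We can now state the first main result.

\begin{theorem}[Stabilization theorem]\label{thStab}
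Let $Y$ be a countably generated rigged module over $\cA$, and let $\eps>0$.
\begin{enumerate}[(i)]
\item There exist a column $(x_k)$ over $X$ and a row $(y_k)$ over $Y$, each of norm at most $1+\eps$,
such that for all $w\in Y$
\[ (x_kw)_k\in C_\infty(\cA)\quad\text{and}\quad w=\sum_ky_kx_kw . \]
\item There exists an isomorphism of $\cA$-modules
\[ \Phi\colon Y\oplus_cC_\infty(\cA)\to C_\infty(\cA) \]
with $\normcb{\Phi},\normcb{\Phi^{-1}}\le1+\eps$.
\end{enumerate}
The same holds for every rigged module in a dual context, with $C_\infty^w(\cA)$ in place of
$C_\infty(\cA)$. In that case the series converges weak$^*$, and $\Phi$ is a weak$^*$ homeomorphism.
\end{theorem}

For the proof we record the swindle with its norm estimate.
Let $\iota\colon E\to E^\infty$ be the inclusion of the first summand,
and let $\sigma$ be the forward shift on $E^\infty$.

\begin{lemma}\label{lemAbs}
Let $u\in\BB(E^\infty,E')$ and $v\in\BB(E',E^\infty)$ satisfy $vu=1$ and $\norm{u-v^*}\le\eps\le1$. Then
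\[ S:=\begin{pmatrix}u\iota&1+u(\sigma-1)v\end{pmatrix}\colon E\oplus E'\to E' \]
is $9\eps$-unitary, and
\[ S^{-1}=\begin{pmatrix}\iota^*v\\1+u(\sigma^*-1)v\end{pmatrix}. \]
If $u-v^*$ is compact, then so is $S^{-1}-S^*$.
\end{lemma}

\begin{proof}
The formula for the inverse follows by multiplying out, using $vu=1$ and
\[ \iota^*\iota=1,\qquad\sigma^*\sigma=1,\qquad\iota^*\sigma=0,\qquad\iota\iota^*+\sigma\sigma^*=1 . \]
The two entries of $S^{-1}-S^*$ are
\[ \iota^*(v-u^*)\quad\text{and}\quad(u-v^*)(\sigma^*-1)v+v^*(\sigma^*-1)(v-u^*). \]
Their norms are at most $\eps$ and $4\eps(1+\eps)$, and they are compact if $u-v^*$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thStab}]
We may assume $\eps\le1$. By Section~\ref{secRigged}, $F$ is countably generated.
So from the net in the definition of a rigged module we can extract a sequence of
contractive columns over $X$ and contractive rows over $Y$
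whose products converge strongly to $1$ on $F$.
Theorem~\ref{thFact} then provides
\begin{equation}\label{equv}
u\colon F\to G^\infty,\qquad v\colon G^\infty\to F,\qquad vu=1,\qquad\norm{u-v^*}\le\eps/9 .
\end{equation}
The coefficients $a_k$, $b_k$ lie in $\cB+\mathbb Cp$.
Hence the entries of $u$ lie in $X$ and those of $v$ lie in $Y$.
These entries satisfy (i); in the norm closed case, apply $u$ and $vu$ to $w\in Y\subseteq F$.

Taking countably many copies of $u$ and $v$ and renumbering the summands,
we obtain admissible operators $F^\infty\to G^\infty$ and $G^\infty\to F^\infty$
with the properties in \eqref{equv}.
Lemma~\ref{lemAbs} gives an $\eps$-unitary $S\colon F\oplus G^\infty\to G^\infty$
such that $S$ and $S^{-1}$ are admissible.

In the norm closed case, $Y\oplus_cC_\infty(\cA)$ and $C_\infty(\cA)$ consist of those elements of
$F\oplus G^\infty$ and $G^\infty$ whose entries lie in $\cC q$.
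Admissible operators preserve this property, since $\cD\cC q\subseteq\cC q$ and $\cC q$ is closed.
So $S$ restricts to a module isomorphism $\Phi$.
In the dual case, the two modules consist of the admissible operators from $G$ to $F\oplus G^\infty$
and to $G^\infty$, and we let $\Phi$ be composition with $S$.
In both cases $\Phi$ and $\Phi^{-1}$ are left multiplications by operators of norm at most $1+\eps$.
The remaining assertions follow.
\end{proof}

Some countability assumption is necessary already for Hilbert $C^*$-modules,
which need not have frames (\cite{Li}, see also \cite{AH}).
The constant cannot be improved either:

\begin{example}
Let $\cA$ be the disc algebra and $\cB=X=Y=\{f\in\cA\,;\ f(1)=0\}$.
The functions $f_n(z):=(1-z)/(1+\frac1n-z)$ form a contractive approximate identity for $\cB$,
and so do their squares. Thus $Y$ is rigged, and it is generated by $1-z$.

Suppose that $\Phi\colon Y\to C_\infty(\cA)$ and $\Psi\colon C_\infty(\cA)\to Y$ are contractive
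module maps with $\Psi\Phi=\mathrm{id}$.
The components of $\Phi$ are multiplications by holomorphic functions $x_k$ on the open disc,
and testing on $f_n$ gives $\sum_k\abs{x_k}^2\le1$.
The images $y_k\in Y$ of the unit columns under $\Psi$ satisfy $\sum_k\abs{y_k}^2\le1$.
Since $\sum_ky_kx_k=1$, equality holds in the Cauchy--Schwarz inequality, so $y_k=\overline{x_k}$.
Hence every $y_k$ is constant, and therefore zero. This is a contradiction.
\end{example}

\subsection{Characterization of Morita equivalence}

The second main result describes Morita equivalence as stable similarity
by almost unitary operators.
Let $\KK$ denote the compact operators on $\ell^2$.

\begin{theorem}[Stable isomorphism theorem]\label{thMorita}
Let $\cC$ be a context in which $\cA$ and $\cB$ have countable approximate identities,
or let $\cC$ be a dual context. The following assertions are equivalent:
\begin{enumerate}[(a)]
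\item $\cC$ is a Morita context.
\item For every $\eps>0$ there exists an $\eps$-unitary $S\colon G^\infty\to F^\infty$
such that $S$ and $S^{-1}$ are admissible.
\end{enumerate}
If they hold, then $\Theta(a):=SaS^{-1}$ defines an algebra isomorphism
\[ \cA\otimes\KK\to\cB\otimes\KK\qquad\text{resp.}\qquad
   \cA\mathbin{\bar\otimes}L(\ell^2)\to\cB\mathbin{\bar\otimes}L(\ell^2) \]
with $\normcb{\Theta},\normcb{\Theta^{-1}}\le(1+\eps)^2$.
\end{theorem}

\begin{proof}
Assume (a) and let $\eps\le1$. Both $F$ and $G$ are countably generated.
As in the preceding proof we obtain $u$ and $v$ as in \eqref{equv}, with $\eps/36$ in place of $\eps/9$.
After taking copies, we may regard $u$ as an operator $(F^\infty)^\infty\to G^\infty$.
Lemma~\ref{lemAbs} yields an $\eps/4$-unitary $S_1\colon F^\infty\oplus G^\infty\to G^\infty$.
By symmetry there is an $\eps/4$-unitary $S_2\colon F^\infty\oplus G^\infty\to F^\infty$.
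These operators and their inverses are admissible, so $S:=S_2S_1^{-1}$ satisfies (b).

Assume (b). Let $(y_k)$ be the first row of $S$ and $(x_k)$ the first column of $S^{-1}$.
Then $\sum_ky_kx_k=p$ strictly (resp.\ strongly).
Let $(f_\lambda)$ be a contractive approximate identity for $\cB$; in the dual case take $f_\lambda=p$.
The elements
\[ (1+\eps)^{-2}\sum_{k\le n}(f_\lambda y_k)(x_kf_\lambda) \]
are products of a contractive row over $Y$ and a contractive column over $X$.
For suitable $\eps$, $\lambda$ and $n$ they act as an approximate identity on any given
finite subset of $\cB$ (resp.\ of $K$). Thus $Y$ is rigged, and (a) follows by symmetry.

In the dual case, the two tensor products are the algebras of admissible operators on $G^\infty$
and $F^\infty$, so the last assertion is clear.
In the norm closed case, they consist of the compact operators on $G^\infty$ and $F^\infty$
with entries in $\cC$.
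If $a$ has a single nonzero entry, lying in $\cA$, then $SaS^{-1}$ is compact
with entries in $\cD\cC\cD\subseteq\cC$.
By density, $\Theta$ maps $\cA\otimes\KK$ into $\cB\otimes\KK$,
and the same argument applies to $\Theta^{-1}$.
\end{proof}

\subsection{Unbounded multipliers and connections}

A map on an operator space is a \emph{left multiplier} if, in some completely isometric
representation on a Hilbert space, it is left multiplication by an operator.
Following \cite{SW}, a \emph{$C_0$-left multiplier} is the generator of a $C_0$-semigroup
of left multipliers. Below, $\otimes_{h\cA}$ denotes the module Haagerup tensor product.

\begin{proposition}
Let $Y$ be a countably generated rigged module over $\cA$, and let $\eps$ and $\Phi$ be as in
Theorem~\ref{thStab}.
\begin{enumerate}[(i)]
\item An operator $A\colon D(A)\subseteq Y\to Y$ is a $C_0$-left multiplier if and only if
$\Phi(A\oplus0)\Phi^{-1}$ is a $C_0$-left multiplier on $C_\infty(\cA)$.
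\item Let $d\colon\cA\to Z$ be a completely bounded derivation into an operator $\cA$-bimodule.
Then there exists a linear map $\nabla\colon Y\to Y\otimes_{h\cA}Z$ with
$\normcb{\nabla}\le(1+\eps)^2\normcb{d}$ and
\[ \nabla(wa)=\nabla(w)a+w\otimes d(a)\qquad\text{for all } w\in Y,\ a\in\cA . \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On a rigged module the left multipliers are exactly the completely bounded module maps.
Indeed, left multipliers are completely bounded and commute with right multipliers
(\cite[Section 4.5]{BLM}).
Conversely, a completely bounded module map $T$ satisfies $Tw=\lim_t(Ty_t)x_tw$,
so it is left multiplication by any weak$^*$ cluster point of the bounded net $((Ty_t)x_t)$.
This applies to $Y$, to $C_\infty(\cA)$ and to their sum.
It remains to note that $A\oplus0$ generates a $C_0$-semigroup if and only if
$A$ generates a $C_0$-semigroup $(T_t)$, and that the former is then $(T_t\oplus1)$.

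(ii) With $x_k$, $y_k$ from Theorem~\ref{thStab}(i), put $\nabla(w):=\sum_ky_k\otimes d(x_kw)$.
The row $(y_k)$ is bounded and the column $(d(x_kw))_k$ converges in norm.
So the series converges and obeys the stated estimate.
The product rule follows from $\sum_ky_k\otimes x_kw\,d(a)=w\otimes d(a)$.
\end{proof}

\subsection{Similarity theory}

We finally apply Theorem~\ref{thFact} to Hilbert spaces.
Here the summands $G_n$ can be placed inside a single copy of the space,
so that no amplification is needed.

\begin{theorem}[Similarity theorem]\label{thSim}
Let $\cL$ and $\cM$ be completely distributive commutative subspace lattices on separable
Hilbert spaces $H$ and $H'$, and let $\vartheta\colon\cL\to\cM$ be a lattice isomorphism.
The following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\rank(\vartheta(P_2)-\vartheta(P_1))=\rank(P_2-P_1)$ for all $P_1\le P_2$ in $\cL$.
\item There exists an invertible $S\colon H\to H'$ with $SPH=\vartheta(P)H'$ for all $P\in\cL$.
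\item For every $\eps>0$, the operator $S$ in (b) can be chosen as the sum of a unitary
and a compact operator of norm less than $\eps$.
\end{enumerate}
\end{theorem}

The main step is an absorption result.

\begin{lemma}\label{lemLat}
Let $\cL$, $\cM$ and $\vartheta$ be as above. Let $K'\subseteq H'$ be a closed subspace
reducing $\cM$ such that $\vartheta(E)K'=0$ for all $E\in\Bool(\cL)$ of finite rank.
For every $\eps>0$ there exists an $\eps$-unitary $S\colon K'\oplus H\to H$
such that $S^{-1}-S^*$ is compact and
\[ S\bigl(\vartheta(P)K'\oplus PH\bigr)=PH\qquad\text{for all } P\in\cL . \]
\end{lemma}

\begin{proof}
Let $F:=(K')^\infty$. For $E\in\Bool(\cL)$ let $\rho(E)$ be the projection on $F$
which acts as $\vartheta(E)$ in every summand.
By Theorem~\ref{thDense} and the remark after it, there are contractions $r_n$ in the
rank one span for $\cM$ converging strongly to $1$.
Let $f_n$ act as the compression of $r_n$ to $K'$ in the first $n$ summands of $F$, and as $0$ in the others.
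Then $f_n\to1$ strongly, and each $f_n$ is a finite sum
\[ f_n=\sum_i\eta_i\xi_i^*,\qquad\eta_i\in\rho(P_i)F,\quad\xi_i\perp\rho((P_i)_-)F,\quad P_i\in\cL . \]

We define finite rank partial isometries $w_n\colon F\to H$ by induction.
Fix $n$, and let $E_1,\dots,E_m$ be the atoms of the finite Boolean algebra generated by
the $P_i$ and $(P_i)_-$ occurring in $f_n$.
Let $F_j$ be the span of the vectors $\rho(E_j)\eta_i$ and $\rho(E_j)\xi_i$.
If $F_j\ne0$, then $E_j$ has infinite rank, by the assumption on $K'$.
So there is an isometry $F_j\to E_jH$ whose range is orthogonal to the ranges of $w_1,\dots,w_{n-1}$.
Let $w_n$ be the sum of these isometries, extended by zero.
Its initial space contains all $\eta_i$ and $\xi_i$, and
\[ w_n\eta_i\in P_iH,\qquad w_n\xi_i\perp(P_i)_-H . \]

Consider the finite rank contractions
\[ x_n:=w_nf_n=\sum_i(w_n\eta_i)\xi_i^*,\qquad y_n:=f_nw_n^*=\sum_i\eta_i(w_n\xi_i)^* . \]
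For $P\in\cL$ and each $i$, we have $P\ge P_i$ or $P\le(P_i)_-$.
Inspecting each term in these two cases gives
\begin{equation}\label{eqInter}
x_n\rho(P)F\subseteq PH\quad\text{and}\quad y_nPH\subseteq\rho(P)F .
\end{equation}
Moreover, $y_nx_n=f_n^2$ converges strongly to $1$.

Apply Theorem~\ref{thFact} with $G_n:=w_nF$.
These are mutually orthogonal subspaces of $H$, and $y_n$ vanishes on $G_n^\perp$.
We obtain strongly convergent sums
\[ u=\sum_kx_{n_k}b_k\colon F\to H,\qquad v=\sum_ka_ky_{n_k}\colon H\to F \]
such that $vu=1$ and $u-v^*$ is compact and as small as we wish.
By \eqref{eqInter}, the operators $y_nx_n$, and hence all $a_k$ and $b_k$,
leave every $\rho(P)F$ invariant. So \eqref{eqInter} also holds for $u$ and $v$.

Now let $S$ be the operator of Lemma~\ref{lemAbs} with $E:=K'$ and $E':=H$.
The formulas there show that $S$ maps $\vartheta(P)K'\oplus PH$ into $PH$,
and that $S^{-1}$ maps $PH$ into $\vartheta(P)K'\oplus PH$.
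\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSim}]
Clearly (c) implies (b). If (b) holds, then $S$ induces an isomorphism of $P_2H/P_1H$ onto
$\vartheta(P_2)H'/\vartheta(P_1)H'$, which gives (a).

Assume (a). Then $\vartheta\colon\Bool(\cL)\to\Bool(\cM)$ preserves rank.
Let $H_0\subseteq H$ be the closed span of the ranges of the finite rank atoms of $\Bool(\cL)$,
and put $K:=H_0^\perp$. Define $H_0'$ and $K'$ in the same way for $\cM$.
For every such atom $E$, choose a unitary from $EH$ onto $\vartheta(E)H'$.
An atom is either below or orthogonal to a given $P\in\cL$, and $\vartheta$ preserves this alternative.
Thus the direct sum of these unitaries maps $PH_0$ onto $\vartheta(P)H_0'$.
Together with the identities of $K$ and $K'$, it defines a unitary
\[ W\colon K'\oplus H=K'\oplus K\oplus H_0\ \longrightarrow\ K\oplus K'\oplus H_0'=K\oplus H' \]
which maps $\vartheta(P)K'\oplus PH$ onto $PK\oplus\vartheta(P)H'$ for all $P\in\cL$.

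Every finite rank element of either Boolean algebra is a finite sum of atoms.
So Lemma~\ref{lemLat} applies to $\vartheta$ and $K'$, and also to $\vartheta^{-1}$ and $K$.
For $0<\delta\le1$ it yields $\delta$-unitaries
$S_1\colon K'\oplus H\to H$ and $S_2\colon K\oplus H'\to H'$. The operator
\[ S:=S_2WS_1^{-1} \]
maps $PH$ onto $\vartheta(P)H'$ for all $P\in\cL$.
It is $4\delta$-unitary, and $S^{-1}-S^*$ is compact.
Hence $S^*S-1=(S^*-S^{-1})S$ is compact with norm at most $4\delta(1+4\delta)$.
In the polar decomposition $S=U\abs{S}$, the operator $U$ is unitary,
and $S-U=U(\abs{S}-1)$ is compact with at most the same norm.
For small $\delta$ this proves (c).
\end{proof}

Complete distributivity cannot be omitted.
Let the projection lattice of $L^\infty[0,1]$ act with multiplicities one and two.
All nonzero intervals then have infinite rank, so (a) holds for the identity map.
But an operator as in (b) would intertwine the two representations, since the lattice is
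closed under complements. Its polar decomposition would make them unitarily equivalent,
which they are not.

\end{document}
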